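\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[equation]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathcal A}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fS}{\mathfrak S}
\newcommand{\sU}{\mathsf U}
\newcommand{\tU}{\widetilde{\mathsf U}}
\newcommand{\be}{\mathbf e}
\newcommand{\bff}{\mathbf f}
\newcommand{\bh}{\mathbf h}
\newcommand{\ba}{\mathbf a}
\newcommand{\uk}{\underline k}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\tFr}{\widetilde{\mathrm{Fr}}}
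\newcommand{\Ver}{\mathrm{Ver}}

\begin{document}
\title{Quantum Frobenius homomorphism for quantum toroidal algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct the quantum Frobenius homomorphism for quantum toroidal algebras and other quantum affinizations at odd roots of unity, by computing its transpose on the lattice dual to the Lusztig form, and we deduce a Steinberg tensor product theorem for simple modules.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Summary}
When $\fg$ is of finite type, the Lusztig form of $U_v(L\fg)$ at a root of unity maps onto the enveloping algebra of $L\fg$. This is the quantum Frobenius homomorphism of \cite{Lu}. It was expressed in the new Drinfeld generators in \cite{CP,FM} and used there to factor the simple modules. The new Drinfeld presentation makes sense for every symmetrizable Kac--Moody algebra $\fg$, and for affine $\fg$ it defines the quantum toroidal algebra. Lusztig's construction needs a Drinfeld--Jimbo presentation, which is not available in this generality. As far as we know, the existence of a Frobenius homomorphism has been open for every $\fg$ of infinite type.

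In this note we construct it, for trivial central charge and for roots of unity of odd order coprime to the symmetrizers. For strongly symmetrizable $\fg$, which covers all affine types except $A_1^{(1)}$, the target is the enveloping algebra of the toroidal Lie algebra, \emph{including its infinite-dimensional center}. For the remaining $\fg$, the target is $U(L\fg)$. In all types, every simple module with Drinfeld polynomials turns out to be the tensor product of a restricted one and a Frobenius pullback.

The difficulty is that the relations of the Lusztig form at a root of unity are not given explicitly. We avoid them by following \cite{T2}, where the Lusztig form of $U_v(L\mathfrak{sl}_n)$ is identified with the dual of the RTT form, and integrality is tested by specializing shuffle elements at geometric progressions. On the dual side, the existence of the Frobenius map becomes a divisibility property of such specializations, and this property can be checked.

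\subsection{Outline of the paper}
\

$\bullet$ In Section \ref{s2}, we introduce $U_v(L\fg)$, its Lusztig form and the Lie algebra $\ft$. We also collect the known results that we use: the rank one theory, the new Drinfeld coproduct, and the pairing with polynomials satisfying the wheel conditions.

$\bullet$ In Section \ref{s3}, we study a lattice $\fS$ of RTT type through its specialization maps. Theorem \ref{lift} decides which elements of $\fS$ at a root of unity lift to polynomials satisfying the wheel conditions.

$\bullet$ In Section \ref{s4}, we construct the Frobenius homomorphism, see Theorem \ref{main}. We then show that it turns the new Drinfeld coproduct into a finite formula, see Proposition \ref{coact}, and prove the tensor product theorem, see Theorem \ref{steinberg}.

\subsection{Acknowledgments}
Several ideas besides that of \cite{T2} are borrowed. Viewing the Frobenius map as a transpose goes back to \cite{DCL}. Correlation functions of currents and their filtration by specializations come from \cite{FS}, and were applied to quantum current algebras in \cite{E}. The elements \eqref{Flam} are modeled on products of minuscule monopole operators \cite{BFN}; see \cite{JN} for the relation of these to shuffle algebras. The map $\Fr^*$ below is analogous to Lonergan's central map for quantized Coulomb branches \cite{Lo}. The specialization $\Ver$ of Hall--Littlewood polynomials was studied in \cite{LLT}.

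\section{Quantum affinization $U_v(L\fg)$ and its Lusztig form}\label{s2}

\subsection{Quantum affinization $U_v(L\fg)$}
Let $(a_{ij})_{i,j\in I}$ be a generalized Cartan matrix and $d_i$ positive integers such that $d_{ij}=d_ia_{ij}$ is symmetric. Let $\fg$ be the associated derived Kac--Moody algebra and $L\fg=\fg\otimes\C[u^{\pm1}]$. Fix a total order on the set $I$ of \emph{colors}. Colors $i\ne j$ are \emph{adjacent} if $a_{ij}\ne0$. As in \cite{N2}, we call $\fg$ \emph{strongly symmetrizable} if $d_{ij}=-\max(d_i,d_j)$ for all adjacent $i,j$. In that case one of $d_i,d_j$ divides the other, and $|a_{ij}|=\max(1,d_j/d_i)$.

Put $v_i=v^{d_i}$ and $[n]_x=(x^n-x^{-n})/(x-x^{-1})$. The $\C(v)$-algebra $U=U_v(L\fg)$ has generators $e_{i,r},f_{i,r}$ $(r\in\Z)$ and pairwise commuting generators $K_i^{\pm1},h_{i,r}$ $(r\ne0)$. In terms of
\[
e_i(z)=\sum_re_{i,r}z^{-r},\quad f_i(z)=\sum_rf_{i,r}z^{-r},\quad
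\psi_i^\pm(z)=K_i^{\pm1}\exp\sum_{r>0}\frac{v_i^{\pm r}-v_i^{\mp r}}{r}h_{i,\pm r}z^{\mp r},
\]
its relations are
\begin{gather}
K_ie_{j,s}K_i^{-1}=v^{d_{ij}}e_{j,s},\qquad [h_{i,r},e_{j,s}]=[a_{ij}]_{v_i^r}\,e_{j,r+s},\label{r1}\\
(z-v^{d_{ij}}w)e_i(z)e_j(w)=(v^{d_{ij}}z-w)e_j(w)e_i(z),\label{r2}\\
\mathop{\mathrm{Sym}}_{z_1,\dots,z_N}\sum_{k=0}^N(-1)^k{N\brack k}_{v_i}e_i(z_1)\cdots e_i(z_k)e_j(w)e_i(z_{k+1})\cdots e_i(z_N)=0,\label{r3}\\
[e_i(z),f_j(w)]=\delta_{ij}\,\delta(z/w)\,\frac{\psi_i^+(z)-\psi_i^-(z)}{v_i-v_i^{-1}},\notag
\end{gather}
where $i\neq j$ and $N=1-a_{ij}$ in \eqref{r3}, and $\delta(z)=\sum_{r\in\Z}z^r$. We also impose the images of \eqref{r1}--\eqref{r3} under the anti-automorphism $\vartheta$ that exchanges $e_{i,r}$ with $f_{i,r}$ and fixes $K_i,h_{i,r}$. Our $h_{i,r}$ is $r/[r]_{v_i}$ times the usual one. The algebra $U$ is graded by the root lattice, and also by the \emph{mode degree} $r$.

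\begin{Prop}[{\cite[Theorem 2]{He}}]\label{tri}
Multiplication gives $U^<\otimes U^0\otimes U^>\simeq U$. Here $U^0=\C(v)[K_i^{\pm1},h_{i,r}]$ is a polynomial ring, $U^>$ is generated by the $e_{i,r}$ with the defining relations \eqref{r2}, \eqref{r3}, and $U^<=\vartheta(U^>)$.
\end{Prop}

\subsection{Lusztig form and its classical counterpart}
Fix an odd integer $\ell>1$ coprime to all $d_i$, and a primitive $\ell$-th root of unity $\eps$. Let $\boldsymbol\mu_\ell$ be the group of $\ell$-th roots of unity. Let $\A$ be the localization of $\C[v]$ at $v=\eps$, with maximal ideal $\fm$. A bar denotes reduction modulo $\fm$. The \emph{Lusztig form} $\sU\subset U$ is the $\A$-subalgebra generated by the $K_i^{\pm1}$ and the divided powers $e_{i,r}^{(n)}=e_{i,r}^n/[n]_{v_i}!$ and $f_{i,r}^{(n)}=f_{i,r}^n/[n]_{v_i}!$. We set
\[
U_\eps=\sU/(\fm,\ K_i^\ell-1).
\]

Let $\ft$ be the Lie algebra generated by $\be_{i,r},\bff_{i,r},\bh_{i,r}$ $(r\in\Z)$ subject to
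\begin{gather}
[\bh_{i,r},\bh_{j,s}]=0,\qquad [\be_{i,r},\bff_{j,s}]=\delta_{ij}\bh_{i,r+s},\qquad[\bh_{i,r},\be_{j,s}]=a_{ij}\be_{j,r+s},\notag\\
[\be_{i,r+1},\be_{j,s}]=[\be_{i,r},\be_{j,s+1}],\qquad
\mathrm{ad}(\be_{i,r_1})\cdots\mathrm{ad}(\be_{i,r_{1-a_{ij}}})\be_{j,s}=0\quad(i\ne j),\label{cl}
\end{gather}
and their $\vartheta$-images, where $\vartheta$ again exchanges $\be$ with $\bff$. The first relation in \eqref{cl} holds for all $i,j$, and for $i=j$ it forces $[\be_{i,r},\be_{i,s}]=0$. There is a natural surjection $\ft\to L\fg$, which is an isomorphism in finite type. For untwisted affine $\fg$ not of type $A_1^{(1)}$, the algebra $\ft$ is the toroidal Lie algebra of \cite{MRY} modulo one central element, and the kernel of $\ft\to L\fg$ is central and infinite-dimensional. The Frobenius map should send $v\mapsto\eps$, $K_i\mapsto1$, and
\begin{equation}\label{Fr}
e_{i,r}^{(\ell k)}\mapsto\be_{i,r}^k/k!,\qquad f_{i,r}^{(\ell k)}\mapsto\bff_{i,r}^k/k!,\qquad
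e_{i,r}^{(n)},\ f_{i,r}^{(n)}\mapsto0\quad\text{if }\ell\nmid n.
\end{equation}

Let $\sU_i$ be the Lusztig form attached to the single color $i$, that is, to $U_{v_i}(L\mathfrak{sl}_2)$. Let $\sU_i^>$ and $\sU_i^<$ be generated by the $e_{i,r}^{(n)}$ and the $f_{i,r}^{(n)}$, respectively. Let $T_i$ be the $\A$-algebra generated by $K_i^{\pm1}$ and Lusztig's elements ${K_i;c\brack n}$ $(c\in\Z)$, and let $\sU_i^0=T_i[h_{i,r}]$. For $\chi\in T_i$ and $m\in\Z$, write $\chi(m)\in\A$ for the value of $\chi$ at $K_i=v_i^m$. The shift $\chi^c(m)=\chi(m+c)$ preserves $T_i$. The following is due to \cite[Proposition 6.1, \S9]{CP}, see also \cite{FM}.

\begin{Prop}\label{rank1}
(a) Multiplication gives $\sU_i^<\otimes\sU_i^0\otimes\sU_i^>\simeq\sU_i$.

(b) Formulas \eqref{Fr} define a homomorphism $\Fr_i\colon\sU_i\to U(L\mathfrak{sl}_2)$. It sends $h_{i,r}$ to $\ell\,\bh_{i,r/\ell}$ if $\ell\mid r$, and to $0$ otherwise. It sends $\chi\in T_i$ to the polynomial in $\bh_{i,0}$ whose value at each $m\in\Z$ is $\ol{\chi(\ell m)}$.
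\end{Prop}

\subsection{New Drinfeld coproduct and pairing}
Complete $U\otimes U$ by allowing, in each total mode degree, infinite sums in which the mode degree of the second factor tends to $+\infty$.

\begin{Prop}[\cite{Da}]\label{cop}
There is an algebra homomorphism $\Delta$ from $U$ to this completion such that the $\psi_i^\pm(z)$ are group-like and
\[
\Delta e_i(z)=e_i(z)\otimes1+\psi_i^-(z)\otimes e_i(z),\qquad\Delta f_i(z)=1\otimes f_i(z)+f_i(z)\otimes\psi_i^+(z).
\]
\end{Prop}

For $\uk\in\N^I$, take variables $x_{i,1},\dots,x_{i,k_i}$ of color $i$, permuted by $\Sigma_{\uk}=\prod_i\Sigma_{k_i}$. Put
\[
\omega_{ii}(z,w)=\frac{z-w}{z-v_i^2w},\qquad\omega_{ij}(z,w)=\frac{\pm1}{z-v^{d_{ij}}w}\quad\text{for adjacent }i,j,
\]
with the sign $+$ exactly when $i<j$. Put $\omega_{ij}=1$ in the remaining cases. A $\Sigma_{\uk}$-symmetric Laurent polynomial $F$ defines a functional on words of degree $\uk$ by
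\begin{equation}\label{pair}
\langle e_{i_1}(z_1)\cdots e_{i_n}(z_n),F\rangle=F(z_1,\dots,z_n)\prod_{a<b}\omega_{i_ai_b}(z_a,z_b).
\end{equation}
Here $z_a$ replaces a variable of color $i_a$, and the right-hand side is expanded for $|z_1|\gg\dots\gg|z_n|$. This functional visibly respects \eqref{r2}. We say that $F$ satisfies the \emph{wheel conditions} if, for all adjacent $i,j$, it vanishes at
\begin{equation}\label{wheel}
(x_{i,1},\dots,x_{i,1-a_{ij}})=(y,v_i^2y,\dots,v_i^{-2a_{ij}}y),\qquad x_{j,1}=v_i^{-a_{ij}}y.
\end{equation}

\begin{Prop}[\cite{N1}, see also \cite{N2}]\label{serre}
If $F$ satisfies the wheel conditions, then \eqref{pair} descends to a functional on $U^>$.
\end{Prop}

Indeed, \eqref{r3} contains only one $e_j$. So the statement in the degree of \eqref{r3} depends only on $v_i$ and $a_{ij}$, and it is contained in the duality for symmetric Cartan matrices of \cite{N1}. It extends to the ideal generated by \eqref{r3}, since the additional factors $\omega$ expand into symmetric Laurent polynomials, and multiplication by these preserves the wheel conditions.

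\section{Shuffle algebra and its integral forms}\label{s3}

\subsection{Two dual lattices in rank one}
Fix a color $i$, and put $t=t_i=v_i^2$ and $(n)!=\prod_{c=1}^n\frac{1-t^c}{1-t}$. Note that $\ol t$ is a primitive $\ell$-th root of unity. Equip $\mathsf S=\bigoplus_n\A[x_1^{\pm1},\dots,x_n^{\pm1}]^{\Sigma_n}$ with the shuffle product
\[
E\star E'=\sum_{B\sqcup B'}E(x_B)E'(x_{B'})\prod_{b\in B,\,b'\in B'}\zeta(x_b,x_{b'}),\qquad\zeta(x,x')=\frac{x-t^{-1}x'}{x-x'}.
\]
The second lattice is $\fS_{i,n}=\mathcal R(\A[x_1,\dots,x_n])$, where
\[
\mathcal R(g)=\sum_{w\in\Sigma_n}w\Big(g\prod_{a<b}\frac{x_a-tx_b}{x_a-x_b}\Big).
\]
Up to normalization, this is the polynomial part of the RTT form. For $\mu=(\mu_1\ge\dots\ge\mu_n)\in\Z^n$ with multiplicities $m_c$, put $R_\mu=\mathcal R(x^\mu)$ and $e^{(\mu)}=\prod_ce_{i,-c}^{(m_c)}$, with $c$ decreasing from left to right.

\begin{Prop}\label{dual}
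(a) The assignment $e_{i,r}^{(n)}\mapsto v_i^{-n(n-1)/2}(x_1\cdots x_n)^r$ gives an algebra isomorphism $\sU_i^>\simeq\mathsf S$, and the $e^{(\mu)}$ form a basis.

(b) The $R_\mu$ with $\mu_n\ge0$ form a basis of $\fS_{i,n}$.

(c) We have $\langle e^{(\mu)},R_\nu\rangle=\delta_{\mu\nu}\prod_cv_i^{m_c(m_c-1)/2}$.
\end{Prop}

Parts (a) and (b) are rank one cases of the results of \cite{T1}; for (b) see also the straightening rule in \cite[III.2, Example 2]{M}. Part (c) makes the rank one duality of \cite{T2} explicit. It follows from \cite[III.(2.15), (4.4)]{M}, because $R_\nu$ is $\prod_c(m_c)!$ times a Hall--Littlewood polynomial.

We identify $\sU_i^>$ with $\mathsf S$, and write $p\cdot E$ for the ordinary product with a symmetric Laurent polynomial $p$. This operation multiplies $e_i(z_1)\cdots e_i(z_n)$ by $p(z_1,\dots,z_n)$. Hence, with $p_r$ the power sum,
\begin{equation}\label{mult}
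\langle p\cdot E,F\rangle=\langle E,pF\rangle,\qquad[h_{j,r},E]=[a_{ji}]_{v_j^r}\,p_r\cdot E.
\end{equation}
The coproduct takes the form (see \cite[\S3.3]{T2})
\begin{equation}\label{shcop}
\Delta(E)=\sum_{n'+n''=n}\frac{\prod_{b\le n''}\psi_i^-(x''_b)\ E(x'\otimes x'')}{\prod_{a\le n',\,b\le n''}\zeta(x''_b,x'_a)},
\end{equation}
expanded in non-negative powers of $x''_b/x'_a$, with the $\psi_i^-$ placed in the first tensor factor.

Now let $\fS_{\uk}=\bigotimes_i\fS_{i,k_i}$. Take $F\in\fS_{\uk}$ and homogeneous elements $E_c\in\sU^>_{i_c}$, $1\le c\le M$. Each $E_c$ has its own block of variables in \eqref{pair}. Let $\Omega$ be the product of the factors $\omega$ between blocks of different colors. Its expansion has the form $\sum_\gamma\prod_cp_{\gamma,c}$, where $p_{\gamma,c}$ is a homogeneous symmetric Laurent polynomial over $\A$ in the $c$-th block. By \eqref{mult},
\begin{equation}\label{blocks}
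\langle E_1\cdots E_M,F\rangle=\sum_\gamma\Big\langle\bigotimes_{i\in I}\ \prod_{c:\,i_c=i}(p_{\gamma,c}\cdot E_c),\ F\Big\rangle,
\end{equation}
with the tensor product of the rank one pairings on the right. The sum is finite, as it computes a coefficient of a product of iterated Laurent series. By Proposition \ref{dual}, its value lies in $\A$. So the reduction of this value depends only on $\ol F\in\ol\fS_{\uk}=\fS_{\uk}/\fm\fS_{\uk}$.

\subsection{Specialization maps}
The space $\ol\fS_{\uk}$ does not embed into polynomials over $\C$: for instance, the basis vector $R_{(0^\ell)}$ is the constant $(\ell)!\in\fm$. We detect its elements by normalized specializations instead.

Let $\lambda=(\lambda^i)_{i\in I}$ be a multipartition with $|\lambda^i|=k_i$. Call its parts \emph{strings}. A string $s$ has a color $i$, a length $m_s$ and a variable $y_s$. Let $\Sigma_\lambda$ be the group permuting strings of equal color and length. Let $\sigma_\lambda$ be the specialization of the variables $x$ at the progressions $y_s,t_iy_s,\dots,t_i^{m_s-1}y_s$, and put
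\[
c_\lambda(F)=\sigma_\lambda(F)\Big/\prod_s(m_s)!,
\]
each factorial being taken in the color of $s$. Fix a total order on multipartitions that refines the product of the dominance orders. We will use the identity
\begin{equation}\label{string}
\prod_{0\le a<b<m}\frac{t^a-t^{b+1}}{t^a-t^b}=(m)!.
\end{equation}

\begin{Lem}\label{cint}
We have $c_\lambda(\fS_{\uk})\subset\A[y]^{\Sigma_\lambda}$. Thus $c_\lambda$ induces a map $\ol c_\lambda\colon\ol\fS_{\uk}\to\C[y]^{\Sigma_\lambda}$.
\end{Lem}

\begin{proof}
We may assume that there is one color. A summand of $\mathcal R(g)$ survives $\sigma_\lambda$ only if it lists the variables of each string in increasing powers of $t$. By \eqref{string}, its factors inside the strings then multiply to $\prod_s(m_s)!$. The remaining denominators $t^ay_s-t^by_{s'}$ have nonzero reductions. Since $c_\lambda(F)$ is a polynomial, the claim follows from Gauss's lemma.
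\end{proof}

A \emph{height function of type $\lambda$} is a map $\tau$ from the variables to $\Z_{>0}$ that takes the value $a$ on exactly $(\lambda^i)'_a$ variables of color $i$. Here $'$ denotes the conjugate partition. Let $g$ be a polynomial over $\A$ in groups of variables indexed by the pairs $(i,a)$, of sizes $(\lambda^i)'_a$, and symmetric in each group. Let $g_\tau$ be its value on the level sets of $\tau$. Define
\begin{equation}\label{Flam}
F_\lambda(g)=\sum_\tau g_\tau\prod_{x\ne x',\ \tau(x)=\tau(x')}(x-t_ix')\prod_{\tau(x)<\tau(x')}\frac{x-t_ix'}{x-x'},
\end{equation}
where both products run over ordered pairs of variables of a common color $i$.

Let $g^\lambda$ be the value of $g$ when the group $(i,a)$ consists of the $t_i^{a-1}y_s$, for the strings $s$ of color $i$ with $m_s\ge a$. The map $g\mapsto g^\lambda$ is onto $\A[y]^{\Sigma_\lambda}$. Indeed, its image contains the coefficients of $\prod_{m_s\ge a}(1+y_sz)$ in each color, and hence those of the quotients $\prod_{m_s=a}(1+y_sz)$.

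\begin{Lem}\label{triang}
(a) $F_\lambda(g)\in\fS_{\uk}$.

(b) $c_\mu(F_\lambda(g))=0$ for $\mu>\lambda$.

(c) $c_\lambda(F_\lambda(g))=D_\lambda\,g^\lambda$. Here $D_\lambda$ is a unit of $\A$ times a product of linear forms $y_s-v^cy_{s'}$, with $s\ne s'$ of equal color.
\end{Lem}

\begin{proof}
(a) Fix a weakly increasing $\tau$. On each of its level sets $x_1,\dots,x_n$, take the polynomial $\prod_ax_a^{n-a}\prod_{a<b}(x_b-t_ix_a)$. Multiply these polynomials and $g_\tau$, and apply $\mathcal R$ in every color. Summing first over the stabilizer of $\tau$, and using the Vandermonde determinant, we obtain $F_\lambda(g)$.

(b, c) A summand of \eqref{Flam} survives $\sigma_\mu$ only if $\tau$ strictly increases along every string of $\mu$. Recording which heights occur in which strings gives a $0$--$1$ matrix with row sums $\mu^i$ and column sums $(\lambda^i)'$. Such a matrix exists only if $\lambda^i$ dominates $\mu^i$, and it is unique if $\mu^i=\lambda^i$. This proves (b).

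For $\mu=\lambda$, the only surviving $\tau$ gives height $a$ to the $a$-th variable of each string. The factors inside the strings give $\prod_s(m_s)!$, by \eqref{string}. The other factors give a ratio $D_\lambda$ of products of linear forms as in (c). This ratio is a polynomial, as one sees by taking $g=1$.
\end{proof}

\begin{Cor}\label{lead}
If $0\ne\ol F\in\ol\fS_{\uk}$, then $\ol c_\lambda(\ol F)\ne0$ for some $\lambda$. For the largest such $\lambda$, we have $\ol c_\lambda(\ol F)\in\ol D_\lambda\,\C[y]^{\Sigma_\lambda}$.
\end{Cor}

\begin{proof}
For each $\lambda$, choose homogeneous polynomials $g$ such that the $g^\lambda$ form a basis of $\A[y]^{\Sigma_\lambda}$. By Lemma \ref{triang}, the resulting elements $\ol{F_\lambda(g)}$ are linearly independent in $\ol\fS_{\uk}$. Their Poincar\'e series is the product over the colors of the left-hand side of Hall's identity \cite{Ha}
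\[
\sum_{\lambda\vdash k}\frac{q^{\sum_a\lambda'_a(\lambda'_a-1)}}{\prod_a(q;q)_{\lambda'_a-\lambda'_{a+1}}}=\frac1{(q;q)_k}.
\]
By Proposition \ref{dual}(b), the right-hand side is the Poincar\'e series of $\fS_{i,k}$. So these elements form a basis of $\ol\fS_{\uk}$. Expand $\ol F$ in this basis and apply Lemma \ref{triang}(b, c) to the largest $\lambda$ that occurs.
\end{proof}

\subsection{Wheel conditions at a root of unity}
In this subsection, $\fg$ is strongly symmetrizable. Consider two strings $s,s'$ of adjacent colors $i,j$ and of lengths $m,n$. Label them so that $d_im\ge d_jn$, with $i<j$ in the case of equality. Then $m+a_{ij}\ge0$, and we put
\begin{equation}\label{Z}
Z_{s,s'}=\prod_{b=0}^{n-1}\ \prod_{c=0}^{m+a_{ij}-1}\big(v_j^{2b}y_{s'}-v_i^{2c-a_{ij}}y_s\big).
\end{equation}
Let $Z_\lambda$ be the product of the $Z_{s,s'}$ over all such pairs of strings of $\lambda$. It is $\Sigma_\lambda$-invariant.

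\begin{Thm}\label{lift}
An element $\ol F\in\ol\fS_{\uk}$ is the reduction of an element of $\fS_{\uk}$ satisfying the wheel conditions if and only if $\ol Z_\lambda$ divides $\ol c_\lambda(\ol F)$ for every $\lambda$.
\end{Thm}

\begin{proof}
\emph{Necessity.} Let $G\in\fS_{\uk}$ satisfy the wheel conditions, and first specialize only the string $s$. By \eqref{wheel}, the result vanishes whenever a variable of color $j$ equals $v_i^{2c-a_{ij}}y_s$ with $0\le c<m+a_{ij}$. The corresponding linear forms are pairwise coprime over $\C(v)$, so their product divides the result. Specializing the other strings, we see that $Z_{s,s'}$ divides $\sigma_\lambda(G)$. The $Z_{s,s'}$ are pairwise coprime and have nonzero reductions. Hence $c_\lambda(G)\in Z_\lambda\A[y]$.

\emph{Construction of lifts.} To a variable of color $i$ and height $a$, attach the open interval $(d_i(a-1),d_ia)$. For adjacent $i,j$, each interval of color $j$ meets exactly $|a_{ij}|$ intervals of color $i$. Let $B$ be the product of the factors $x-v^{d_{ij}}x'$ over all variables $x,x'$ of adjacent colors $i,j$ such that the interval of $x$ lies entirely below that of $x'$. Put $G_\lambda(g)=F_\lambda(gB)$.

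We claim that every summand of $G_\lambda(g)$ vanishes at \eqref{wheel}. Put $N=1-a_{ij}$. At that locus,
\[
x_{i,c+1}=t_ix_{i,c}\quad(1\le c<N),\qquad x_{j,1}=v^{d_{ij}}x_{i,N},\qquad x_{i,1}=v^{d_{ij}}x_{j,1}.
\]
So in a nonzero summand the heights of $x_{i,1},\dots,x_{i,N}$ strictly increase. Moreover, the interval of $x_{j,1}$ is neither entirely below that of $x_{i,N}$ nor entirely above that of $x_{i,1}$. It therefore meets $N>|a_{ij}|$ intervals of color $i$, which is impossible. Thus $G_\lambda(g)$ satisfies the wheel conditions.

For strings $s,s'$ as in \eqref{Z}, exactly $n|a_{ij}|$ of the $mn$ pairs of intervals overlap, because $d_im\ge d_jn$. Hence $B^\lambda$ is a product of $\deg Z_\lambda$ linear forms with nonzero reductions. By the first step, $Z_\lambda$ divides $c_\lambda(G_\lambda(1))=D_\lambda B^\lambda$, and it is coprime to $D_\lambda$. So $B^\lambda$ is a unit times $Z_\lambda$, and
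\begin{equation}\label{Glead}
c_\lambda(G_\lambda(g))=\text{unit}\cdot D_\lambda Z_\lambda\,g^\lambda.
\end{equation}

\emph{Sufficiency.} Let $\ol F\ne0$ satisfy the divisibility conditions, and take $\lambda$ as in Corollary \ref{lead}. The linear factors of $\ol D_\lambda$ involve one color, and those of $\ol Z_\lambda$ involve two. Hence $\ol c_\lambda(\ol F)\in\ol D_\lambda\ol Z_\lambda\C[y]^{\Sigma_\lambda}$. By \eqref{Glead} and Lemma \ref{triang}(b), there is $g$ such that $\ol F-\ol{G_\lambda(g)}$ is killed by $\ol c_\mu$ for all $\mu\ge\lambda$. By the first step, this difference still satisfies the divisibility conditions. We conclude by induction on $\lambda$.
\end{proof}

\section{Main result}\label{s4}

Recall that $\eps$ has odd order $\ell>1$, coprime to all $d_i$.

\begin{Thm}\label{main}
(a) If $\fg$ is strongly symmetrizable, then formulas \eqref{Fr} define a surjective algebra homomorphism $\Fr\colon U_\eps\to U(\ft)$.

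(b) For every symmetrizable $\fg$, they define a surjective algebra homomorphism $\Fr\colon U_\eps\to U(L\fg)$.
\end{Thm}

\begin{proof}
We first compute $\Fr_i$ and its transpose in rank one. We then reduce the theorem to a statement about $U^>$, and prove that statement in cases (b) and (a), in this order.

\medskip\noindent\underline{\emph{Rank one}}.
For a symmetric Laurent polynomial $E$ over $\A$ in $n=\ell k$ variables, define $\Ver(E)\in\C[X_1^{\pm1},\dots,X_k^{\pm1}]^{\Sigma_k}$ by
\[
\Ver(E)(y_1^\ell,\dots,y_k^\ell)=\ol E(\boldsymbol\mu_\ell y_1,\dots,\boldsymbol\mu_\ell y_k).
\]
Put $\Ver(E)=0$ if $\ell\nmid n$. Identify $\C[\be_{i,r}]_{r\in\Z}$ with the shuffle algebra at $t=1$, so that $\be_{i,r}^k/k!=(X_1\cdots X_k)^r$. Then
\begin{equation}\label{FrVer}
\Fr_i=\Ver\ \text{ on }\sU_i^>,\qquad\text{and hence}\qquad\Fr_i(p\cdot E)=\Ver(p)\cdot\Fr_i(E).
\end{equation}
Indeed, both maps agree on the $e_{i,r}^{(n)}$ since $\ell$ is odd, and $\Ver$ respects $\star$. To see the latter, note that a summand of $E\star E'$ which splits an orbit $\boldsymbol\mu_\ell y$ between $B$ and $B'$ has a vanishing factor $\zeta$. In the other summands, the factors $\zeta$ between two full orbits multiply to $1$.

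The polynomials $\sum_{w\in\Sigma_k}X^{w\nu}$, for partitions $\nu$ with at most $k$ parts, form a basis of $\C[X_1,\dots,X_k]^{\Sigma_k}$. Let $\nu^\ell$ be obtained from $\nu\in\N^k$ by repeating each entry $\ell$ times. Define a linear map
\[
\Fr^*\colon\C[X_1,\dots,X_k]^{\Sigma_k}\to\ol\fS_{i,\ell k},\qquad\sum_wX^{w\nu}\mapsto\ol R_{\nu^\ell}.
\]
Write $\langle\ ,\ \rangle_1$ for the pairing \eqref{pair} at $v=1$. Evaluating on the basis $e^{(\mu)}$ by Proposition \ref{dual}(c), we get
\begin{equation}\label{transp}
\langle\ol E,\Fr^*\phi\rangle=\langle\Fr_i(E),\phi\rangle_1.
\end{equation}
For a partition $\mu$ of $k$, let $\phi^\mu(Y)$ be the value of $\phi$ when $\mu_s$ of its variables are set to $Y_s$, for each $s$.

\begin{Lem}\label{cFr}
We have $\ol c_\lambda(\Fr^*\phi)=0$ unless all parts of $\lambda$ are divisible by $\ell$, and
\[
\ol c_{\ell\mu}(\Fr^*\phi)=\phi^\mu(y_1^\ell,y_2^\ell,\dots)\Big/\prod_s\mu_s!.
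\]
\end{Lem}

\begin{proof}
Take $\phi=\sum_wX^{w\nu}$. Summing first over $\Sigma_\ell^k$ gives
\[
R_{\nu^\ell}=(\ell)!^{\,k}\sum_{B_1,\dots,B_k}\ \prod_c\prod_{x\in B_c}x^{\nu_c}\prod_{c<c'}\ \prod_{x\in B_c,\,x'\in B_{c'}}\frac{x-tx'}{x-x'},
\]
where the sum runs over ordered partitions of the variables into blocks of size $\ell$. A summand survives $\sigma_\lambda$ only if the index of the block weakly increases along every string. Then $B_c$ meets the string $s$ in a segment, say of length $n_{s,c}$. By \eqref{string}, the factors inside $s$ multiply to $(m_s)!/\prod_c(n_{s,c})!$. The contribution of this summand to $c_\lambda$ is therefore
\[
\prod_c\frac{(\ell)!}{\prod_s(n_{s,c})!}
\]
times a monomial and factors linking different strings. The denominators of the latter have nonzero reductions.

The displayed $t$-multinomial coefficients vanish modulo $\fm$ unless every block lies in a single string. In that case $\lambda=\ell\mu$, each block reduces to a full orbit $\boldsymbol\mu_\ell y_s$, and the linking factors multiply to $1$. What remains is the sum of $\prod_cy_{s(c)}^{\ell\nu_c}$ over all assignments $c\mapsto s(c)$ of $\mu_s$ blocks to each string $s$. This is the stated formula.
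\end{proof}

Taking tensor products over the colors, we obtain $\Fr^*\colon\C[X]^{\Sigma_{\uk}}\to\ol\fS_{\ell\uk}$, for which \eqref{transp} and Lemma \ref{cFr} hold in the same form.

\medskip\noindent\underline{\emph{Reduction to $U^>$}}.
Let $\tU$ be the $\A$-algebra generated by copies of all the $\sU_i$, subject to the following relations for $i\ne j$ and to their $\vartheta$-images:
\begin{itemize}
\item $\sU_i^0$ commutes with $\sU_j^0$, and $\sU_i^>$ commutes with $\sU_j^<$;
\item $[h_{i,r},E]=[a_{ij}]_{v_i^r}\,p_r\cdot E$ and $\chi E=E\chi^{na_{ij}}$, for $\chi\in T_i$ and $E\in\sU_j^>$ in $n$ variables.
\end{itemize}
There is a natural surjection $\pi\colon\tU\to\sU$.

The maps $\Fr_i$ combine into a surjective homomorphism $\tFr\colon\tU\to U(\ft)$. Indeed, the relations in the first item are clearly preserved. Those in the second item are preserved by Proposition \ref{rank1}(b) and \eqref{FrVer}, since $\Ver(p_r)$ equals $\ell p_{r/\ell}$ if $\ell\mid r$ and $0$ otherwise. We must show that $\tFr$, or its composition with $U(\ft)\to U(L\fg)$ in case (b), kills $\ker\pi$.

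Let $\tU^<,\tU^0,\tU^>$ be generated by the corresponding parts of the $\sU_i$. Let $J^>$ and $J^<$ be the kernels of $\pi$ on $\tU^>$ and $\tU^<$.

\begin{Lem}\label{ker}
Multiplication gives $\pi(\tU^<)\otimes\bigotimes_i\sU_i^0\otimes\pi(\tU^>)\simeq\sU$, and
\[
\ker\pi=J^<\,\tU^0\,\tU^>+\tU^<\,\tU^0J^>.
\]
\end{Lem}

\begin{proof}
The subspace $\tU^<\tU^0\tU^>$ is stable under left multiplication by all $\sU_i^<$ and $\sU_i^0$. It is also stable under $\sU_i^>$, by induction on the number of one-color factors of a monomial in $\tU^<$. The induction step uses $\sU_i^>\sU_j^<\subset\sU_j^<\sU_i^0\sU_i^>$, which for $i=j$ is Proposition \ref{rank1}(a). So this subspace is all of $\tU$, and the multiplication map in the lemma is surjective.

A tensor product of torsion-free modules over the discrete valuation ring $\A$ is torsion-free. Hence the same map is injective, by Proposition \ref{tri}. The formula for $\ker\pi$ follows from the right exactness of the tensor product.
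\end{proof}

\medskip\noindent\underline{\emph{Case (b)}}.
Let $\mathcal J$ be the image of $\ker\pi$ in $U(L\fg)$. It is a two-sided ideal, graded by the root lattice. By Lemma \ref{ker}, it lies in the span of the $\bff_{i,r}U(L\fg)$ and the $U(L\fg)\be_{i,r}$. Let $W$ be a simple graded highest weight module with highest vector $w_0$. Then the submodule $\mathcal JW=\mathcal Jw_0$ has no component along $w_0$, so it is zero.

This applies to $W=\bigotimes_bV(\Lambda_b)_b$, a tensor product of integrable simple highest weight $\fg$-modules evaluated at distinct points $b\in\C^\times$. These modules separate the elements of $U(L\fg)$. Indeed, a nonzero element stays nonzero in $U(\fg)^{\otimes n}$ after evaluation at sufficiently many points, and $U(\fg)$ acts faithfully on $\bigoplus_\Lambda V(\Lambda)$. Hence $\mathcal J=0$.

\medskip\noindent\underline{\emph{Case (a)}}.
By Lemma \ref{ker} and the symmetry $\vartheta$, it suffices to show that $\tFr(J^>)=0$. Let $\ft^>$ be the Lie algebra generated by the $\be_{i,r}$ subject to \eqref{cl}. Consider a relation
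\begin{equation}\label{rel}
\sum E_1\cdots E_M=0\quad\text{in }U^>,\qquad E_c\in\sU^>_{i_c}.
\end{equation}
We shall prove that $\rho=\sum\Fr_{i_1}(E_1)\cdots\Fr_{i_M}(E_M)$ vanishes in $U(\ft^>)$. Let $\mathcal I\subset U(\ft^>)$ be the left ideal generated by the $\be_{i,r}$ with $r>0$.

\begin{Lem}\label{corr}
Let $\xi$ be a functional on $U(\ft^>)/\mathcal I$ supported in one degree $\uk$ and one mode degree. Then $\xi=\langle\,\cdot\,,\phi\rangle_1$ for a symmetric polynomial $\phi$. Moreover, for every multipartition $\mu$ and every pair of its strings $s,s'$ labeled as in \eqref{Z}, the polynomial $\phi^\mu$ is divisible by $(Y_s-Y_{s'})^{n(m+a_{ij})}$.
\end{Lem}

\begin{proof}
Every vector of $U(\ft^>)/\mathcal I$ is killed by all $\be_{i,r}$ with $r\gg0$. Indeed, if this holds for a vector $w$ and all $r\ge r_0$, then for large $r$
\[
\be_{i,r}\be_{j,s}w=[\be_{i,r},\be_{j,s}]w=[\be_{i,r_0},\be_{j,r+s-r_0}]w=0.
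\]
So the series $\xi(\be_{i_1}(z_1)\cdots\be_{i_n}(z_n))$ lies in the field $\C((z_1))\cdots((z_n))$. Let $\phi$ be its product with the polynomial $\prod_{a<b}\omega_{i_ai_b}(z_a,z_b)^{-1}|_{v=1}$. By \eqref{cl}, $\phi$ does not depend on the order of the currents. Any current can thus be placed last, so $\phi$ contains no negative powers. Being homogeneous, $\phi$ is a symmetric polynomial, and $\xi=\langle\,\cdot\,,\phi\rangle_1$.

Let $i,j$ be adjacent and $N=1-a_{ij}$. Apply $\xi$ to $\mathrm{ad}\,\be_i(z_1)\cdots\mathrm{ad}\,\be_i(z_N)\be_j(w)$ multiplied on the right by further currents. Each commutator replaces $1/(z_a-w)$ by the difference of its two expansions, which is a delta function. The Serre relation thus shows that $\phi$ vanishes when $N$ variables of color $i$ are equal to one variable of color $j$.

Now fix variables $X_1,\dots,X_m$ of color $i$, with $m\ge N$, and a variable $X'$ of color $j$. Write $\phi$ as a polynomial in $X'$, the remaining variables, and the elementary symmetric functions $\mathrm{el}_1,\dots,\mathrm{el}_m$ of the differences $X_c-X'$. The vanishing just proved says that $\phi$ lies in the ideal generated by the $\mathrm{el}_c$ with $c>m-N$. So after setting $X_1=\dots=X_m=Y_s$, it is divisible by $(Y_s-X')^{m+a_{ij}}$. Apply this to each of the $n$ variables $X'$ of the string $s'$, and then set them all equal to $Y_{s'}$.
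\end{proof}

Take $\xi$ and $\phi$ as in Lemma \ref{corr}, and put
\[
\Pi=\prod_{\substack{i<j\\ \text{adjacent}}}\ \prod_{a,b}(X_{i,a}-X_{j,b}),\qquad\ol F=\Fr^*(\phi\,\Pi^{\ell-1})\in\ol\fS_{\ell\uk}.
\]

\begin{Lem}\label{key}
(i) We have $\langle E_1\cdots E_M,\ol F\rangle=\xi\big(\Fr_{i_1}(E_1)\cdots\Fr_{i_M}(E_M)\big)$ for all $E_c\in\sU^>_{i_c}$.

(ii) The element $\ol F$ is the reduction of some $G\in\fS_{\ell\uk}$ satisfying the wheel conditions.
\end{Lem}

\begin{proof}
(i) Use \eqref{blocks}, \eqref{transp} and \eqref{FrVer}. If the size of some block is not divisible by $\ell$, both sides vanish. Otherwise, the left-hand side becomes the right-hand side of \eqref{blocks} at $v=1$ for the elements $\Fr_{i_c}(E_c)$, with $F$ replaced by $\phi\,\Pi^{\ell-1}$ and $\Omega$ replaced by its image under $\Ver$ in each block. We have
\[
\prod_{\alpha,\beta\in\boldsymbol\mu_\ell}(\alpha y-\eps^{d_{ij}}\beta y')=(y^\ell-y'^{\,\ell})^\ell.
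\]
So this image is $\Omega_1^\ell$, where $\Omega_1$ is the corresponding product at $v=1$. Since $\Omega_1$ is an expansion of $\Pi^{-1}$, we get $\phi\,\Pi^{\ell-1}\Omega_1^\ell=\phi\,\Omega_1$. This is the claim.

(ii) We verify the criterion of Theorem \ref{lift}. By Lemma \ref{cFr}, only $\lambda=\ell\mu$ needs to be considered. Take strings $s,s'$ of $\lambda$, of lengths $\ell m$ and $\ell n$, labeled as in \eqref{Z}. As $b$ runs from $0$ to $\ell n-1$, the number $\eps^{2d_jb}$ runs $n$ times through $\boldsymbol\mu_\ell$. Hence
\[
\ol Z_{s,s'}=\pm(y_s^\ell-y_{s'}^\ell)^{n(\ell m+a_{ij})}.
\]
On the other hand, Lemmas \ref{cFr} and \ref{corr} show that $\ol c_\lambda(\ol F)$ is divisible by $y_s^\ell-y_{s'}^\ell$ to the power
\[
n(m+a_{ij})+(\ell-1)mn=n(\ell m+a_{ij}).
\]
The $\ol Z_{s,s'}$ are pairwise coprime, so $\ol Z_\lambda$ divides $\ol c_\lambda(\ol F)$.
\end{proof}

By Proposition \ref{serre}, the lift $G$ pairs to zero with the left-hand side of \eqref{rel}. Reducing modulo $\fm$ and using Lemma \ref{key}(i), we get $\xi(\rho)=0$. This holds for every $\xi$, so $\rho\in\mathcal I$.

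The shift $e_{i,r}\mapsto e_{i,r+1}$ is an automorphism of $U^>$ and of each $\sU_i^>$, and the $\Fr_i$ intertwine it with $\be_{i,r}\mapsto\be_{i,r+1}$. Applying the above to the shifts of \eqref{rel}, we find that $\rho\in U(\ft^>)\,\ft^>_{r_0}$ for every $r_0$. Here $\ft^>_{r_0}$ is the Lie subalgebra generated by the $\be_{i,r}$ with $r>r_0$.

Every homogeneous element of $\ft^>_{r_0}$ has mode degree greater than $r_0$ times its height in the root lattice. For $r_0$ large, $\rho$ is a combination of PBW monomials in homogeneous basis vectors whose mode degree is at most $r_0$ times their height. By the PBW theorem, these monomials are linearly independent modulo $U(\ft^>)\,\ft^>_{r_0}$. Hence $\rho=0$, and Theorem \ref{main} is proved.
\end{proof}

\begin{Rem}
The kernel of $\ft\to L\fg$ acts by zero on every simple graded highest weight module. The argument for (b) therefore cannot give (a), and this is where the duality is needed. By (a), every representation of $\ft$ is a representation of $U_\eps$, whatever the action of the center of $\ft$.
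\end{Rem}

Let $\fl$ denote $\ft$ in case (a) and $L\fg$ in case (b). The coproduct $\Delta$ takes values in a completion, so in general it does not define tensor products of $U_\eps$-modules. This problem disappears when one factor is a Frobenius pullback.

\begin{Prop}\label{coact}
The map $\nabla=(\mathrm{id}\otimes\Fr)\Delta$ is an algebra homomorphism $U_\eps\to U_\eps\otimes U(\fl)$, with no completion. It satisfies $\nabla(K_i)=K_i\otimes1$ and
\begin{equation}\label{nabla}
\nabla(e_{i,r}^{(n)})=\sum_{0\le k\le n/\ell}e_{i,r}^{(n-\ell k)}\otimes\frac{\be_{i,r}^k}{k!},\qquad
\nabla(f_{i,r}^{(n)})=\sum_{0\le k\le n/\ell}f_{i,r}^{(n-\ell k)}\otimes\frac{\bff_{i,r}^k}{k!}.
\end{equation}
\end{Prop}

\begin{proof}
The automorphism $e_{i,r}\leftrightarrow f_{i,-r}$, $K_i\mapsto K_i^{-1}$, $h_{i,r}\mapsto-h_{i,-r}$ intertwines $\Delta$ with its opposite. It turns \eqref{shcop} into a formula for $\Delta$ on $\sU_i^<$, in which series $\psi_i^+$ stand in the second tensor factor. The two formulas show that $\Delta$ maps $\sU$ to the completion of $\sU\otimes\sU$. So $\nabla$ is a homomorphism to the completion of $U_\eps\otimes U(\fl)$, and it remains to compute it on the generators.

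By \eqref{FrVer}, applying $\mathrm{id}\otimes\Fr$ to \eqref{shcop} specializes the variables $x''$ at full orbits of $\boldsymbol\mu_\ell$. The product of the factors $\zeta$ then becomes $1$. Moreover, $\prod_{\alpha\in\boldsymbol\mu_\ell}\psi_i^-(\alpha y)=K_i^{-\ell}=1$ in $U_\eps$, because $v_i^r-v_i^{-r}\in\fm$ for $\ell\mid r$. Taking $E=e_{i,r}^{(n)}$, we obtain the first formula in \eqref{nabla}; the powers of $v_i$ match since $n(n-1)/2$ modulo $\ell$ depends only on $n$ modulo $\ell$. The second formula follows in the same way, using $\Fr(\psi_i^+(z))=1$.
\end{proof}

Let $\ba=(\ba_i)_{i\in I}$ be a collection of finite multisets in $\C^\times$; it encodes the Drinfeld polynomials $\prod_{a\in\ba_i}(1-az)$. Call a vector \emph{singular} if it is killed by all $e_{i,r}^{(n)}$ with $n\ge1$. By Lemma \ref{ker}, there is a unique simple root-lattice-graded $U_\eps$-module $L(\ba)$ generated by a singular vector of degree $0$ on which
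\[
\chi\in T_i\ \text{ acts by }\ \ol{\chi(|\ba_i|)},\qquad h_{i,r}\ \text{ acts by }\ \sum_{a\in\ba_i}a^r.
\]
Call $\ba$ \emph{restricted} if no $\ba_i$ contains a full coset of $\boldsymbol\mu_\ell$. For general $\ba$, remove from $\ba_i$ as many copies of the coset $\{a:a^\ell=b\}$ as possible, say $n_{i,b}$, for every $b\in\C^\times$. What remains is a restricted collection $\ba^0$. Let $\Lambda_b$ be the dominant weight of $\fg$ with $\Lambda_b(\alpha_i^\vee)=n_{i,b}$.

\begin{Thm}\label{steinberg}
For every symmetrizable $\fg$ and every $\ba$, we have
\[
L(\ba)\simeq L(\ba^0)\otimes\bigotimes_bV(\Lambda_b)_b,
\]
where $U_\eps$ acts on the right-hand side through $\nabla$.
\end{Thm}

\begin{proof}
Put $V=L(\ba^0)$ and $W=\bigotimes_bV(\Lambda_b)_b$, with the degrees of $W$ multiplied by $\ell$. We use two properties of $V$.
\begin{enumerate}
\item Its singular vectors form the highest line.
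\item For each $i$, no nonzero vector of degree $-n\alpha_i$ with $n>0$ is killed by all the $e_{i,r}$.
\end{enumerate}
Property (1) holds since $V$ is simple. For (2), note that by (1) the space $\bigoplus_nV_{-n\alpha_i}$ is the simple $\sU_i$-module attached to $\ba_i^0$. By \cite[\S9]{CP}, this restricted module is finite-dimensional and remains irreducible over the subalgebra generated by the $e_{i,r},f_{i,r},K_i^{\pm1}$. This implies (2).

Let $w\in V\otimes W$ be a nonzero homogeneous singular vector. Let $V'\subset V$ be the smallest subspace with $w\in V'\otimes W$; it is graded. By \eqref{nabla},
\[
\Big(\sum_{n\ge0}z^ne_{i,r}^{(n)}\otimes1\Big)w=\big(1\otimes\exp(-z^\ell\be_{i,r})\big)w.
\]
So $V'$ is stable under all $e_{i,r}^{(n)}$ and is killed by all $e_{i,r}$.

Suppose that $V'$ contains a nonzero vector of degree $-\beta\ne0$, and choose one with $\beta$ of minimal height. By (1), some $e_{i,r}^{(n)}$ with $n\ge1$ does not kill it. By minimality, $\beta=n\alpha_i$, which contradicts (2). Thus $V'$ is the highest line. Since $W$ is simple, $w$ is a multiple of the product $w_0$ of the two highest vectors.

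The graded dual $V^\vee$, made into a module by $\vartheta$, also satisfies (1) and (2). Indeed, $V$ is generated by its highest vector, and the simple rank one modules above are isomorphic to their $\vartheta$-duals. Since $W$ has finite-dimensional weight spaces, \eqref{nabla} gives $(V\otimes W)^\vee=V^\vee\otimes W$. By the previous argument, the singular vectors of this dual form one line. Equivalently, $w_0$ generates $V\otimes W$. Hence $V\otimes W$ is simple.

Finally, Proposition \ref{rank1}(b) shows that $\chi\in T_i$ acts on $w_0$ by $\ol{\chi(|\ba_i^0|+\ell\sum_bn_{i,b})}$. It also shows that $h_{i,r}$ acts on $w_0$ by $\sum_{a\in\ba_i^0}a^r$, plus $\ell\sum_bn_{i,b}b^{r/\ell}$ when $\ell\mid r$. This is the highest weight of $L(\ba)$.
\end{proof}

\begin{Rem}
In finite type, Theorem \ref{steinberg} is the factorization of \cite[\S9]{CP}. In general, it reduces the characters of all the $L(\ba)$ to those of the restricted modules and the Weyl--Kac formula. For symmetric Cartan matrices, a geometric approach to these modules is given in \cite{Na}.
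\end{Rem}

\begin{Rem}
We have not treated roots of unity of even order, orders having a common factor with some $d_i$, or a nontrivial central charge. For $\fg$ that is not strongly symmetrizable, we do not determine whether the map of Theorem \ref{main}(b) lifts to an extension of $L\fg$.
\end{Rem}

\end{document}
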